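# Highly connected representable matroids with a large projective geometry minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen, Gerards and Whittle conjectured a structure theorem for highly connected matroids with no large uniform minor. We prove it for all representable matroids that have a large projective geometry minor. Every representation of such a matroid, over an algebraically closed field, is a bounded-rank perturbation of a matrix over a bounded finite subfield. The bounds do not depend on the field. We deduce an exact description of these matroids in every minor-closed class over a finite field. We also extend the two-field characterisation of GF(q)-regular matroids, due to Nelson and van Zwam, from round to vertically 5-connected matroids.

## 1. Introduction

Write $\lambda(Z)=r(Z)+r(E-Z)-r(M)$. A matroid is *vertically $k$-connected* if $\lambda(Z)<k-1$ implies that $Z$ or $E-Z$ is spanning. It is *round* if this holds for all $k$. Geelen, Gerards and Whittle [3] posed the following conjecture, which we state as in [5, Conjecture 1.7].

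**Conjecture.** For each $s\ge4$ there is $k$ such that every vertically $k$-connected matroid with no $U_{s,2s}$-minor is within $k$ elementary lifts and projections of a frame matroid, the dual of a frame matroid, or a matroid representable over a field over which $U_{s,2s}$ is not representable.

The third outcome is the one expected for matroids with a large projective geometry minor. The best previous results on this case are as follows.

* Geelen and Nelson [5] proved it for matroids, representable or not, that have a projective geometry as a *spanning restriction*.
* Nelson and van Zwam [10] treated round matroids that are representable over both $\mathrm{GF}(q^2)$ and $\mathrm{GF}(q^t)$, with $t\geq3$ odd.
* For a fixed finite field, with constants depending on that field, it was announced in [3, Theorems 3.4 and 4.1]. To my knowledge no proof has appeared. The companion announcement for the frame case turned out to be false as stated [6].

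Our main theorem is uniform in the field.

**Theorem 1.** For all $s\ge2$, $m\ge3$ and prime powers $q$, there are $n,k$ with the following property. Let $M$ be a vertically $k$-connected matroid represented over a finite or algebraically closed field. Suppose that $M$ has a $\mathrm{PG}(n-1,q)$-minor, no $U_{s,2s}$-minor, and no $\mathrm{PG}(m-1,q')$-minor with $q'>q$. Then row operations and column scalings bring the representation to the form
$$[\,I\mid A_0+P\,],\qquad A_0\text{ a matrix over }\mathrm{GF}(q),\quad \operatorname{rank}P\le k .$$

**Corollary 2.** For each $s$ there is $n$ such that the Conjecture holds, with its third outcome, for all matroids that are representable over some field and have a rank-$n$ projective geometry minor.

Over a finite field $F$ the description can be made exact. A *template* consists of a subfield $F_0$, a set $Y\subseteq F_0^d$, a subspace $D\subseteq F_0^d$, and a subspace $S\subseteq F^d$. Its matroid $T_h$ is obtained by taking the vectors $Y\cup(D\oplus F_0^h)$ in $F^d\oplus F^h$, reducing modulo $S$, and simplifying. The next theorem is a geometric form of the announcement [3, Theorem 4.1].

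**Theorem 3.** Let $F$ be a finite field of characteristic $p$, and let $\mathcal M$ be a minor-closed class of $F$-representable matroids. There are $n,k$, finitely many templates whose matroids all lie in $\mathcal M$, and a finite set $\mathcal X$ of matroids outside $\mathcal M$, such that the following holds. Every simple, vertically $k$-connected, $F$-representable matroid with a $\mathrm{PG}(n-1,p)$-minor is a restriction of a matroid of one of the templates, or has a minor in $\mathcal X$.

In particular, for such matroids, representability over every member of a given set of fields containing $F$ is equivalent to representability over finitely many of them.

A matroid is *GF(q)-regular* if it is representable over every proper extension field of $\mathrm{GF}(q)$. For this class we need very little connectivity.

**Theorem 4.** For each $q$ there is $n$ such that the following are equivalent for a vertically 5-connected matroid $M$ with a $\mathrm{PG}(n-1,q)$-minor.

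(a) $M$ is $\mathrm{GF}(q)$-regular.

(b) $M$ is representable over $\mathrm{GF}(q^2)$ and over some field not containing $\mathrm{GF}(q^2)$.

(c) $M$ is represented by a matrix over the polynomial ring $\mathrm{GF}(q)[\alpha]$ whose nonzero maximal minors split into linear factors over $\mathrm{GF}(q)$.

For $q=2$ this proves a conjecture of Pendavingh and van Zwam [12, Conjecture 6.8] for these matroids. Section 9 also shows that the list of structures in [10] is incomplete when $q\ge3$. We do not settle the frame case or the non-representable case of the Conjecture.

**Method.** We compare a representation with its Frobenius conjugate through a generic Laplacian. If the two coincide, the inverse Laplacian is symmetric, as in the reciprocity law for electrical networks. We bound the rank of its asymmetry, and then turn this bound into structure using Lovász's matroid parity theorem.

Several ingredients have precedents. Induction on contractions towards a projective geometry is used in [10]. Generic skew-symmetric matrices are used to study matroid parity in [4, 8]. For group-labelled graphs, [1] proves an analogous structure theorem and [13] makes the connection with matroid parity.

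## 2. Tools

We follow the notation of [11]. In particular, $\kappa(I,I')=\min\{\lambda(Z):I\subseteq Z\subseteq E-I'\}$.

The field $F$ is finite or algebraically closed and contains $\mathbb F_q=\mathrm{GF}(q)$. Let $\sigma(x)=x^q$, acting entrywise. A vector or matrix is *rational* if its entries lie in $\mathbb F_q$. A subspace is rational if it has a rational basis, or equivalently if it is $\sigma$-invariant.

Throughout, $N\cong\mathrm{PG}(n-1,q)$ is a fixed minor of $M$. The integer $n$ is chosen last and is sufficiently large. We use the following known results.

**(T1)** [11] Up to row operations and scaling, every representation of $\mathrm{PG}(n-1,q)$ with $n\geq 3$ is the standard one, for some embedding of $\mathbb F_q$ in the field.

**(T2)** (Tutte's linking theorem [11].) For disjoint $I,I'$, some minor on $I\cup I'$ has $\lambda(I)=\kappa_M(I,I')$.

**(T3)** ([2]; see [10, Section 6].) If $\lambda(Z)\le n-2$, then exactly one of $Z\cap E(N)$ and $E(N)-Z$ has rank at most $\lambda(Z)$ in $N$, and the other spans $N$. Call $Z$ *small* if $Z\cap E(N)$ is the non-spanning one. Let $\theta(I)$ be the least value of $\lambda(Z)$ over small sets $Z\supseteq I$, or $n-1$ if there is none. Then $\theta$ is a matroid rank function.

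**(T4)** [7] If the points of a projective or affine geometry over $\mathbb F_q$ of sufficiently large rank are coloured with a given number of colours, then there is a monochromatic flat of any prescribed rank.

**(T5)** [5, Lemma 2.1 and Theorem 2.3] Let $\tau_{s-1}(M)$ be the least number of sets of rank at most $s-1$ that cover $E(M)$. If $M$ has no $U_{s,2s}$-minor, then $\tau_{s-1}(M)$ is bounded in terms of $s$ and $r(M)$. If $M$ also has no $\mathrm{PG}(m-1,q')$-minor with $q'>q$, then $\tau_{s-1}(M)<q^{r(M)+\gamma}$ for some $\gamma=\gamma(s,m,q)\geq0$.

**(T6)** (Lovász [8, 9].) Given pairs of vectors $u_e,v_e$, let $\nu$ be the largest number of pairs whose $2\nu$ vectors are independent. With indeterminates $x_e$, the matrix $\sum_e x_e(u_ev_e^T-v_eu_e^T)$ has rank $2\nu$. Moreover
$$\nu=\min\Big(\dim K+\sum_i\big\lfloor\tfrac12\dim\big((K+\langle u_e,v_e:e\in E_i\rangle)/K\big)\big\rfloor\Big),$$
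where the minimum is over subspaces $K$ and partitions $(E_i)$ of the index set.

**(T7)** [10, Lemma 7.2] Suppose that $M\backslash Z$ is $\mathbb F_q$-representable, $r(Z)\le h$, and $n$ is large in terms of $h$ and $q$. Then $M$ has a minor $M'$ that is the union of $Z$ and a $\mathrm{PG}(h-1,q)$-restriction, with $M'|Z=M|Z$ and $\lambda_{M'}(Z)=\theta(Z)$.

**Lemma 5.** (a) If $W$ is independent in $N$, disjoint from $I$, and $\kappa(I,W)<|W|<n$, then $\theta(I)\le\kappa(I,W)$.

(b) If $M$ is vertically $k$-connected and $I$ is independent with $|I|<k<n$, then $\theta(I)=|I|$.

*Proof.* (a) Let $Z$ attain $\kappa(I,W)$. Its complement contains $W$ and so is not small. Hence $Z$ is small.

(b) Suppose that $Z\supseteq I$ is small and $\lambda(Z)<|I|$. One side of the separation spans $M$, so the other has rank $\lambda(Z)$. But $r(Z)\ge|I|$ and $r(E-Z)\ge n$. ∎

## 3. An alternating form

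Let $M$ have rank $r$ and be represented by vectors $a_e\in F^r$. Put $b_e=\sigma a_e$. Over $\widehat F=F(x_e:e\in E)$ define
$$\Delta=\sum_e x_ea_eb_e^T,\qquad G(a,b)=b^T\Delta^{-1}a,\qquad G_{ef}=G(a_e,b_f).$$
By the Cauchy–Binet formula, the monomials of $\det\Delta$ correspond to the bases of $M$. In particular $\Delta$ is invertible.

Let $X=X_1\oplus X_2$ with $X_1=X_2=F^r$. We regard $a_e$ as a vector of $X_1$ and $b_e$ as a vector of $X_2$. Put $L_e=\langle a_e,b_e\rangle$ and $L(Z)=\sum_{e\in Z}L_e$. Let $\Omega$ be the alternating form on $X\otimes\widehat F$ that vanishes on $X_1$ and on $X_2$ and has $\Omega(a,b)=G(a,b)$ for $a\in X_1$, $b\in X_2$.

To *vary $x_f$* means to substitute $x_f+t$ for $x_f$, where $t$ is a new indeterminate. By the formula for the inverse of a rank-one update, this turns $\Omega$ into
$$\Omega'=\Omega-\varepsilon\,\Omega(a_f,\cdot)\wedge\Omega(b_f,\cdot),\qquad \varepsilon=\frac{t}{1+tG_{ff}}. \tag{1}$$
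If $f$ is not a loop, then $G_{ff}\neq0$, and setting $t=\infty$ in (1) gives the form of $M/f$, pulled back to $X$. If $f$ is not a coloop, then setting $x_f=0$ gives the form of $M\backslash f$. Thus polynomial relations over $F$ among entries of $G$ pass to minors.

**Lemma 6.** Let $I,I'\subseteq E$ be disjoint.

(a) $\operatorname{rank}G[I,I']\ge\kappa(I,I')$.

(b) If $I\cup I'$ is independent in $N$, then the entries of $G[I,I']$ are algebraically independent over $F$.

*Proof.* (a) Pass to the minor given by (T2). There, Sylvester's rank inequality gives $\operatorname{rank}G[I,I']\ge r(I)+r(I')-r(I\cup I')$.

(b) Pass to $N$. Row operations do not change $G$, and column scalings only rescale its entries and the variables. So we may take the representation to be rational, with $I\cup I'$ among the unit vectors. The matrices $a_ea_e^T$ span all symmetric matrices. Hence $\Delta$ is a generic symmetric matrix, and so is $\Delta^{-1}$. ∎

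For a finite family $T=(z_i)$ in $X\otimes\widehat F$, the *rank* of $T$ is the rank of the matrix $(\Omega(z_i,z_l))$. Its *radical* $R(T)\subseteq\widehat F^{\,T}$ is the kernel of that matrix. Each vector $y$ defines a functional $\hat y(\rho)=\Omega(y,\sum_i\rho_iz_i)$ on $\widehat F^{\,T}$.

**Lemma 7.**

(a) Let $S$ be an alternating form with radical $R$, and let $\varphi,\psi$ be functionals. If they are independent on $R$, then $S+\varphi\wedge\psi$ has radical $R\cap\ker\varphi\cap\ker\psi$, so its rank is larger by 2. Otherwise its rank is at most that of $S$.

(b) Appending $y$ to $T$ preserves the rank if and only if $\hat y$ vanishes on $R(T)$.

(c) If $T'\subseteq T$ have equal rank, then $R(T')=R(T)\cap\widehat F^{\,T'}$, and the coordinates indexed by $T-T'$ are independent on $R(T)$.

(d) If $T$ does not involve $x_f$, then $\hat a_f,\hat b_f$ are dependent on $R(T)$.

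(e) Suppose that $T$ does not involve $x_f$ and $y,y'\in X$. If, on $R(T)$, we have $\hat y=\beta\hat y'$ and $\hat y'\notin\langle\hat a_f,\hat b_f\rangle$, then $\beta$ does not involve $x_f$.

*Proof.* (a) If $\rho$ lies in the new radical, then $S(\rho,\cdot)=\psi(\rho)\varphi-\varphi(\rho)\psi$. In the independent case, restricting to $R$ gives $\varphi(\rho)=\psi(\rho)=0$, and then $\rho\in R$. In the dependent case we may assume that $\varphi$ vanishes on $R$, so it lies in the row space of $S$. The rank then grows by at most one, and it is even.

Part (b) follows from the same parity argument, and (c) is a dimension count.

(d) Varying $x_f$ preserves the rank of $T$. Apply (1) and (a).

(e) Choose $\rho\in R(T)$ killed by $\hat a_f$ and $\hat b_f$ but not by $\hat y'$. By (1), varying $x_f$ keeps $\rho$ in the radical and does not change $\hat y(\rho)/\hat y'(\rho)=\beta$. ∎

**Lemma 8.** Let $W$ be independent in $M$, and let $d_e\in F^*$ for $e\in W$. Suppose that the family $(a_e+d_eb_e:e\in W)$ has rank $2j$, and let $\Gamma\subseteq X$ be its span.

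(a) The pairs $a_e,b_e$ $(e\in E)$, taken in $X/\Gamma$, have $\nu=r-|W|+j$.

(b) Suppose that the $a_e$ $(e\in W)$ are unit vectors and all $d_e=1$. After contracting a suitable set skew to $W$, there are $j$ elements in the span of $W$ that span a $j$-dimensional subspace $U$ with $U\cap\sigma U=0$.

*Proof.* (a) The form $\Pi=\sum_e x_e\,a_e\wedge b_e$ on the dual of $X$ is inverse to $\pm\Omega$. So the radical of $\Pi$ on the annihilator of $\Gamma$ is isomorphic to the radical of $\Omega$ on $\Gamma$. The rank of $\Pi$ on this annihilator is therefore $(2r-|W|)-(|W|-2j)$. Apply (T6).

(b) Let $C$ index $r-|W|+j$ pairs that are independent modulo $\Gamma$. Contract a maximal subset of $C$ that is skew to $W$. At least $j$ elements of $C$ remain, and they become vectors $u_e$ in the span of $W$. Since $\Gamma$ contains $(u,u)$ for every $u$ in that span, the vectors $u_e,\sigma u_e$ are jointly independent. ∎

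## 4. Ports

Fix an integer $J\geq1$ and put
$$c=24J+33,\qquad c'=4c(4J+2)+6J,\qquad w=10q(J+1)(c+c').$$

A *port* is an independent set $W$ of $N$ together with a *gauge* $d\in(\widehat F^*)^W$. We identify it with the family $z_e=a_e+d_eb_e$ $(e\in W)$, so that
$$\Omega(z_e,z_f)=d_fG_{ef}-d_eG_{fe}.$$
The *defect* of a port is half its rank. Multiplying the gauge by a scalar does not change the defect. Let $\mu(M)$ be the least defect of a port of size $w$.

The gauge is allowed to depend on the variables. This is what lets us work in minors of low connectivity.

**Lemma 9.** Let $d,d'$ be gauges on $W$, over any extension of $\widehat F$, both of defect at most $J+1$. Then $\delta_e=d'_e/d_e$ takes a single value on all but at most $c$ elements of $W$.

*Proof.* Multiply row $e$ of the matrix of $d$ by $\delta_e$, and subtract the result from the matrix of $d'$. This shows that the matrix $\big(G_{ef}(\delta_f-\delta_e)\big)$ has rank at most $4J+4$.

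Put $h=c/3=8J+11$. If the conclusion fails, then grouping the level sets of $\delta$ gives disjoint $h$-element sets $I,I'$ on which $\delta$ has no common value. The entries of $G[I,I']$ then lie in a field generated over $F$ by $2(4J+4)h+2h<h^2$ elements. This contradicts Lemma 6(b). ∎

Consider a port of size at least $w$ and defect at most $J$, and let $f\in E$. Let $d'$ be obtained from its gauge $d$ by varying $x_f$. By (1), $d'$ has defect at most $J+1$ with respect to $\Omega$. Lemma 9 therefore gives a set $S_f\subseteq W$, with $|S_f|\le c$, such that
$$\text{for }e'\notin S_f,\qquad d_e/d_{e'}\text{ involves }x_f\iff e\in S_f. \tag{2}$$

**Lemma 10.** Let $W_0$ be a port of size $w$ and defect at most $j\le J$. Let $W$ be a set of $4w$ other elements such that $W\cup W_0$ is independent in $N$. Then there is a port of defect at most $j$ on all but at most $c'$ elements of $W$.

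*Proof.* By averaging, some $W_1\subseteq W_0$ of size $4J+2$ meets $S_f$ for at most $4c(4J+2)$ elements $f\in W$. Discard these elements from $W$. After division by one of its values, the gauge on $W_1$ involves no $x_f$ with $f\in W$.

The radical $R=R(W_1)$ has codimension at most $2J$. By Lemma 6(b), for $I\subseteq W$ with $|I|\le4J+2$, the functionals $\hat a_e$ $(e\in I)$ span at least $|I|-2J$ dimensions on $R$. The same holds for the $\hat b_e$. In particular, there are at most $2J$ disjoint dependent sets of size at most two. After discarding at most $6J$ further elements, all $\hat a_e$ and $\hat b_e$ are nonzero on $R$, and the $\hat a_e$ are pairwise non-proportional there.

By Lemma 7(d), each $e\in W$ has a unique $d_e\ne0$ such that $\hat a_e+d_e\hat b_e=0$ on $R$. By Lemma 7(e), $d_e$ involves no $x_f$ with $f\in W-e$.

Append the vectors $z_e=a_e+d_eb_e$ to $W_1$ one at a time. We claim that the rank never changes. When $e$ is reached, the current family $T$ does not involve $x_e$. So $\hat a_e,\hat b_e$ satisfy a nontrivial relation on $R(T)\supseteq R$, and this relation must be $\hat z_e=0$. Lemma 7(b) proves the claim, and hence the lemma. ∎

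## 5. The defect is bounded

This section uses no connectivity assumption.

**Lemma 11.** Suppose that $\mu(M)>j$, where $j<J$. Then $M$ has a minor $M'$, which has $N$ as a minor, such that $\mu(M')>j$ and some flat $Q$ of $N$ satisfies
$$r_N(Q)\ge n-2J,\qquad r_{M'}(Q)\le r_N(Q)+2J.$$

*Proof.* Write $N=(M/C)|E(N)$ with $C$ independent. Contract elements of $C$ for as long as $\mu>j$ can be maintained. We may thus assume that, for each $f\in C$, the matroid $M/f$ has a port $W_f$ of size $w$ and defect at most $j$.

Let $I\subseteq C$ with $1\le|I|\le2j+3$. Choose $4w$ independent elements of $N$ that are skew in $N$ to $\bigcup_{f\in I}W_f$. Apply Lemma 10 to this set in each $M/f$ with $f\in I$. By (1), the resulting gauges have defect at most $j+1$ in $M$. By Lemma 9 they are proportional on a common set $W$ of size $w$.

We now have a single port $W$ whose defect is at most $j$ in every $M/f$ with $f\in I$. Its defect in $M$ is exactly $j+1$, since $\mu(M)>j$. By (1) and Lemma 7(a), each $\hat a_f$ with $f\in I$ vanishes on the radical of $W$ in $M$. That radical has codimension $2j+2$, so $\operatorname{rank}G[I,W]\le2j+2$. Lemmas 6(a) and 5(a) give $\theta(I)\le2j+2$.

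Since $\theta$ is a matroid rank function, it follows that $\theta(C)\le2j+2\le2J$. Take a small set $Z\supseteq C$ with $\lambda(Z)\le2J$. Take a flat $Q$ of $N$, of rank at least $n-2J$, that avoids $Z$. Then
$$r_M(Q)-r_N(Q)=r(Q)+r(C)-r(Q\cup C)\le\lambda(Z).\qquad∎$$

In this situation, (T1) lets us represent $M'|Q$ by vectors
$$(p_e,g_e),\qquad g_e\in F^{2J}, \tag{3}$$
where the $p_e$ are rational and represent $N|Q$.

**Proposition 12.** Let $J=\gamma(s,m,q)+5s+1$. If $M$ has no $U_{s,2s}$-minor and no $\mathrm{PG}(m-1,q')$-minor with $q'>q$, then $\mu(M)<J$.

*Proof.* Suppose not, and take $M'$ and $Q$ from Lemma 11, so that $\mu(M')\ge J$. In (3) we may assume that $g_e=0$ on a basis $B$ of $N|Q$. The other $g_e$ then represent $(M'|Q)/B$. By (T5) they lie in boundedly many subspaces of dimension less than $s$. By (T4), we can replace $Q$ by a flat of $N$ of rank $w+2s$ whose *excess* $r_{M'}(Q)-r_N(Q)$ is less than $s$.

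Suppose that a triangle of $N|Q$ is independent in the current matroid. Contract it, and replace $Q$ by a complement in $Q$ of the line it spans. The matroid $N|Q$ remains a quotient of the current restriction to $Q$, and the excess decreases. So after fewer than $s$ steps all triangles are dependent. A basis of $N|Q$ then spans $Q$, so the excess is zero.

Thus contracting at most $3s$ elements of $M'$ produces a $\mathrm{PG}(w-1,q)$-restriction on a flat of $N$. Represent it rationally, with a basis $W$ of unit vectors. The port $W$ with gauge 1 has defect at least $J$ in $M'$. By (1), its defect after the contractions is at least $j:=J-3s$.

By Lemma 8(b), some minor contains this geometry together with elements spanning a $j$-dimensional subspace $U$ of its span, where $U\cap\sigma U=0$. Contract these elements, and let $H$ be the restriction to the elements of the geometry. Then $r(H)=w-j$.

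Consider a set of rank at most $s-1$ in $H$, and let $S$ be the rational subspace it spanned before $U$ was contracted. Both $S\cap U$ and $S\cap\sigma U=\sigma(S\cap U)$ have codimension at most $s-1$ in $S$. They meet trivially, so $\dim S\le2s-2$. Therefore
$$\tau_{s-1}(H)\ge q^{w-1}/q^{2s-2}=q^{r(H)+j-2s+1}>q^{r(H)+\gamma},$$
contrary to (T5). ∎

## 6. Using connectivity

**Lemma 13.** Let $j=\mu(M)\le J$. If $M$ is vertically $(2j+3)$-connected, then it has a port of size $w$ and defect $j$ whose gauge takes values in $F^*$.

*Proof.* Lemma 10 gives a port $W$ of size at least $3w$ and defect $j$. Every subport of size at least $w$ also has defect $j$. If $w$ of its elements lie in no set $S_f$, then (2) gives the result. Suppose otherwise.

For each $e$ that lies in some $S_f$, choose one such $f$ and draw arcs from $e$ to the other elements of $S_f$. This digraph has at least $2w$ vertices and out-degree at most $c$, so it has a stable set of size $4j+2$. We obtain $4j+2$ pairs $(e_i,f_i)$ such that $e_i\in S_{f_l}$ if and only if $i=l$.

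Choose $W_1\subseteq W$ of size $w$, avoiding every $f_i$ and every $S_{f_i}$. Divide the gauge by one of its values on $W_1$. Among the vectors of $W_1$ and the $z_{e_l}$, the variable $x_{f_i}$ now occurs in $z_{e_i}$ and nowhere else.

By Lemma 6(b), we can keep $2j+2$ pairs for which the $\hat a_{e_i}$ are independent on $R(W_1)$. On the radical of any family containing $z_{e_i}$ we have $\hat z_{e_i}=0$, so $\hat a_{e_i}$ and $\hat b_{e_i}$ are proportional there.

**Claim.** Let $(e,f)$ be one of the pairs. Let $T$ be a family of rank $2j$ that contains $W_1$ and $z_e$, and in which only $z_e$ involves $x_f$. Let $\rho_e$ be the coordinate indexed by $z_e$. Then, on $R(T)$, the functionals $\hat a_f,\hat b_f$ lie in $\langle\rho_e,\hat a_e\rangle$, and they do not both lie in $\langle\hat a_e\rangle$.

*Proof of the claim.* Varying $x_f$ turns $\Omega$ into $\Omega'$. It turns $T$ into a family $T'$ in which $z_e$ is replaced by $z_e+\eta b_e$, with $\eta\ne0$.

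With respect to $\Omega$, the matrix of $T'$ is the matrix of $T$ plus $\eta\,\rho_e\wedge\hat b_e$. By Lemma 7(a,c), it has rank $2j+2$ and radical $R(T)\cap\ker\rho_e\cap\ker\hat b_e$. With respect to $\Omega'$, the family $T'$ has rank $2j$. By (1) and Lemma 7(a), the functionals of $a_f$ and $b_f$ for $T'$ vanish on the radical just described. They differ from the functionals for $T$ by multiples of $\rho_e$. This proves the first assertion.

Suppose that both functionals lie in $\langle\hat a_e\rangle$. By (1) and Lemma 7(a), $T$ then has rank at most $2j$ with respect to $\Omega'$, as does $T'$. So both $z_e$ and $z_e+\eta b_e$ are $\Omega'$-orthogonal to the $\Omega'$-radical of $W_1$, and hence so is $b_e$. Since $W_1$ does not involve $x_f$, this means that $\hat b_e=0$ on $R(W_1)$, a contradiction. This proves the claim.

Apply the claim to $W_1$ together with all the $z_{e_i}$. The roles of $a$ and $b$ are symmetric, so we may assume that on the radical of this family
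$$\hat a_{f_i}=\alpha_i\rho_{e_i}+\beta_i\hat a_{e_i},\qquad\alpha_i\ne0,\qquad i=1,\dots,j+1.$$
The functionals $\rho_{e_i},\hat a_{e_i}$ are jointly independent there. Hence $I=\{e_i,f_i:i\le j+1\}$ is an independent set of size $2j+2$.

Put $y_i=a_{f_i}-\beta_ia_{e_i}$. On $R(W_1)$ we have $\hat a_{f_i}=\beta_i\hat a_{e_i}$ and $\hat a_{f_l},\hat b_{f_l}\in\langle\hat a_{e_l}\rangle$. By Lemma 7(e), $\beta_i$ does not involve $x_{f_l}$ for $l\ne i$.

Starting from $W_1\cup\{z_{e_1},\dots,z_{e_{j+1}}\}$, replace each $z_{e_i}$ by $y_i$ in turn. The rank remains $2j$. Indeed, the claim applies to the current family $T$ and expresses $\hat a_{f_i}$ in terms of $\rho_{e_i}$ and $\hat a_{e_i}$. Restricting to $R(W_1)$ shows that the second coefficient is $\beta_i$. So $\hat y_i$ vanishes on $R(T-z_{e_i})$, and Lemma 7(b) applies.

The $y_i$ lie in $X_1\otimes\widehat F$, so they are mutually orthogonal. For a form of rank $2j$, an isotropic subspace has dimension at most $j$ modulo the radical. Hence the $\hat y_i$ span at most $j$ dimensions on $\widehat F^{\,W_1}$, and
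$$\operatorname{rank}G[I,W_1]\le(j+1)+j<|I|.$$
Lemmas 6(a) and 5(a) give $\theta(I)<|I|$, contrary to Lemma 5(b). ∎

**Lemma 14.** Let $M$ be loopless and vertically $\max(2j+3,3j+2)$-connected, where $j\le J$. Let $W$ be a port of defect $j$ and size at least $3j+4$, with gauge in $F^*$ and span $\Gamma$. Then there are a subspace $K$ with $\Gamma\subseteq K\subseteq X$, a set $Z\subseteq E$, and an integer $0\le h\le j$ such that

* $\dim K=r+j-h$, and $K\cap L_e\ne0$ for all $e\notin Z$;
* $E-Z$ is spanning, and $\dim\big((K+L(Z))/K\big)\le3h$;
* $r(Z)\le h(2j+1)$.

*Proof.* By Lemma 8(a) and (T6), there are $K\supseteq\Gamma$ and a partition $(E_i)$ of $E$ such that
$$\dim K+\sum_ih_i=r+j,\qquad h_i=\big\lfloor\tfrac12\dim\big((K+L(E_i))/K\big)\big\rfloor .$$

Let $B$ be a basis of $M$. Put $n_i=|B\cap E_i|$ and $k_i=\dim(K\cap L(B\cap E_i))$. The spaces $L(B\cap E_i)$ form a direct sum, so $\sum k_i\le\dim K$. Hence $\sum_i(h_i+k_i-n_i)\le j$. Also $k_i\ge\max(0,2n_i-2h_i-1)$. Therefore
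$$\sum_i\max(h_i-n_i,\;n_i-h_i-1)\le j, \tag{4}$$
and every term is nonnegative.

For any set $A$ we have $\lambda(A)=\max_B|B\cap A|-\min_B|B\cap A|$. By (4), a union of $l$ parts thus has $\lambda\le l+2j$.

No part is spanning, since that would give $r+j\ge r+(\dim K-1)/2$, contrary to $\dim K\geq|W|$. By connectivity, each part has a spanning complement, and so has rank at most $2j+1$. Applying (4) to a basis that avoids the part gives $h_i\le j$. As $r$ is large, no union of at most $j+1$ parts is spanning. By connectivity again, any union of at most $j$ parts has a spanning complement.

We claim that $h:=\sum h_i\le j$. Otherwise take a minimal collection of parts with $\sum h_i>j$, and let $A$ be its union. By (4), every basis meets $A$, so $E-A$ is not spanning. The collection must therefore consist of exactly $j+1$ parts, each with $h_i=1$. Applying (4) to a basis that avoids $j$ of them and contains a basis of the remaining one shows that each has rank at most 2. Then $\lambda(A)\le r(A)-1\le2j+1$, contrary to connectivity.

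Let $Z$ be the union of the parts with $h_i\ge1$. There are at most $h$ such parts, and each adds at most $2h_i+1\le3h_i$ dimensions to $K$. If $e$ is in any other part, then $L_e$ has dimension at most one modulo $K$, so it meets $K$. ∎

## 7. Proof of Theorem 1

**Lemma 15.** For all $s,t$ there is $k$ with the following property. If the matroid of $[I\mid A]$ has no $U_{s,2s}$-minor and $\operatorname{rank}(\sigma A-A)\le t$, then $A$ is a rational matrix plus a matrix of rank at most $k$.

*Proof.* Let $V$ be the column space of $\sigma A-A$, and put $V_i=V+\sigma V+\dots+\sigma^iV$. We bound $k$ by induction on $\dim V_s\le(s+1)t$. If $V_s=0$, then $A$ is rational.

Let $\mathcal N$ be the $\mathbb F_q$-space generated by $V_{s-1}$ and the rational vectors. If the columns of $A$ span fewer than $s$ dimensions over $\mathbb F_q$ modulo $\mathcal N$, then $k=\dim V_s+s$ suffices. Otherwise choose columns $A_1,\dots,A_s$ that are $\mathbb F_q$-independent modulo $\mathcal N$.

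The rows of $[A_1\cdots A_s]$ represent a minor of the dual matroid. By (T5), we can partition the rows into a number of classes bounded in terms of $s$, so that on each class there is a relation $\sum_l u_lA_l=0$ with $0\ne u\in F^s$.

Fix a class. Since $\sigma^iA_l-A_l\in V_{s-1}$ for $i\le s$, each vector $\sum_l\sigma^i(u_l)A_l$ with $i\le s$ agrees on the class with a member of $V_{s-1}$. The span of $u,\sigma u,\dots,\sigma^{s-1}u$ is $\sigma$-invariant, so it contains a nonzero rational vector $v$. Hence, for some $y\in V_{s-1}$, the vector $z=\sum_lv_lA_l-y$ vanishes on the class.

By the choice of the columns, $z$ is not rational. So $\sigma z-z$ is a nonzero member of $V_s$ that vanishes on the class. Restricting $A$ to the rows of the class therefore lowers $\dim V_s$, and it corresponds to taking a minor. Apply the induction hypothesis to each class and add the bounds. ∎

*Proof of Theorem 1.* We may delete loops. Take $J$ as in Proposition 12, and let $k\ge3J+3$. Proposition 12 and Lemmas 13 and 14 give a subspace $K'=K+L(Z)$ of dimension at most $r+3J$. It meets every $L_e$ and contains the span $\Gamma$ of a port of size $w$.

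Let $E^1=\{e:a_e\in K'\}$. For $e\notin E^1$, the projection of $K'$ to $X_2$ contains $b_e$. Thus
$$r(E^1)+r(E-E^1)\le\dim K',$$
and $\lambda(E^1)\le3J$. The set $E^1$ is not spanning, because $\dim(X_1+\Gamma)=r+w>\dim K'$. By connectivity, $r(E^1)\le3J$. The same holds for $E^2=\{e:b_e\in K'\}$.

The space $K'+L(E^1\cup E^2)$ therefore has dimension at most $r+9J$. For every $e$ it contains a vector $a_e+d_eb_e$ with $d_e\in F^*$.

In the algebraic closure of $F$, choose $c_e$ with $c_e^{q-1}=d_e$. The vectors $(c_ea_e,\sigma(c_ea_e))$ then span at most $r+9J$ dimensions. Write the original representation as $[I\mid A]$. The rescaled one has standard form $[I\mid A']$, where $A'=C_1^{-1}AC_2$ and $C_1,C_2$ are diagonal with entries $c_e$. We have shown that $\operatorname{rank}(\sigma A'-A')\le9J$.

By Lemma 15, $AC_2-C_1A_0$ has bounded rank for some rational $A_0$. If $F$ is algebraically closed, we are done.

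If $F$ is finite, choose $\zeta$ such that $\zeta^{q-1}$ generates $F^*$. Each $c_e$ lies in $F^*\zeta^i$ for some $0\le i<q-1$. Choose an $F$-linear map $\ell:F(\zeta)\to F$ that is nonzero on these $q-1$ powers of $\zeta$. Applying $\ell$ entrywise multiplies rank by at most $[F(\zeta):F]\le q-1$. So $A\,\ell(C_2)-\ell(C_1)A_0$ has bounded rank, and the scalars $\ell(c_e)\in F^*$ give the required scaling. ∎

*Proof of Corollary 2.* Let $q_1>\dots>q_l$ be the finitely many prime powers $q$ for which $U_{s,2s}$ is not $\mathrm{GF}(q)$-representable. Put $n_0=\max(s,3)$. Let $n_i\ge n_{i-1}$ be given by Theorem 1 for $s$, $m=n_{i-1}$ and $q=q_i$. Put $n=n_l$.

Every projective geometry minor of $M$ of rank at least $n_0$ is over some $\mathrm{GF}(q_i)$. Take the least $i$ such that $M$ has a $\mathrm{PG}(n_i-1,q_i)$-minor. Theorem 1 then applies to a representation of $M$ over an algebraically closed field. A perturbation of rank $k$ is achieved by at most $k$ lifts and $k$ projections, passing through the sum of the two row spaces. ∎

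## 8. Proof of Theorem 3

Fix a subfield $\mathbb F_q$ of $F$ and an integer $m$. First suppose that $M$ has a $\mathrm{PG}(n-1,q)$-minor and no $\mathrm{PG}(m-1,q')$-minor with $q'>q$. Here "bounded" means bounded in terms of $F$ and $m$.

Apply Theorem 1 with $s=|F|$. After scaling, the row space $V$ of $M$ has bounded codimension in the rational space $\sum_i\sigma^iV$. So $M$ is obtained from a rationally represented matroid by reducing modulo a subspace $S$ of bounded dimension. Add to that matroid a bounded set $A$ of rational vectors whose span contains $S$, and call the result $M^+$.

An elementary lift lowers the rank of a largest $\mathrm{PG}(\cdot,q)$-minor by at most two [5, Theorem 5.3]. So $M^+$ has a large projective geometry minor over $\mathbb F_q$. Use it to define $\theta$ on $M^+$, and choose a small set $Z\supseteq A$ with $\lambda_{M^+}(Z)=\theta(A)\le|A|$.

Then $\lambda_M(Z-A)\le2|A|$, while $E(M)-Z$ has large rank. For a suitable bounded $k$, vertical $k$-connectivity implies that $Z$ has bounded rank.

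Identify the span of $Z$ with $F^d$, using a rational basis. Let $D$ be the space of rational vectors that lie in the spans of both $Z$ and $E(M)-Z$, and let $Y=Z-A$. Together with $S$, these data form one of boundedly many templates, and $M$ is a restriction of one of its matroids.

Choose $h_0$ so that each of these templates with $T_{h_0}\in\mathcal M$ has all its matroids in $\mathcal M$. Put the matroids $T_{h_0}$ of the other templates into $\mathcal X$.

We have $\theta(Z)=\dim D$. For large $n$, (T7) gives a minor of $M^+$ that consists of $Z$ and a projective geometry of rank at least $\dim D+h_0$, with $\lambda(Z)=\dim D$. The rational span of this geometry therefore meets that of $Z$ exactly in $D$. Reducing modulo $S$ and deleting $A$ shows that $M$ has a $T_{h_0}$-minor. So one of the two outcomes holds.

Finally, treat the subfields of $F$ from largest to smallest, as in the proof of Corollary 2. ∎

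## 9. Proof of Theorem 4

Substituting for $\alpha$ any element outside $\mathbb F_q$ shows that (c) implies (a). Clearly (a) implies (b).

Assume (b), with $M$ simple. Represent $M$ over $F=\mathbb F_q(\omega)=\mathrm{GF}(q^2)$, and let $F'$ be the other field. Take $J=2$.

**Step 1: $\mu(M)\le1$.** Suppose not, and take $M'$ and $Q$ from Lemma 11. In (3), scale so that $p_e$ has first coordinate 0 or 1, and colour the points with first coordinate 1 by $g_e$. By (T4), $M'$ has an $\mathrm{AG}(w-1,q)$-restriction that is rational with respect to a basis $W$ chosen inside it.

Apply Lemma 8(b) to $W$. We get elements $u_1,u_2$ in the span of the affine geometry such that $u_1,u_2,\sigma u_1,\sigma u_2$ are independent. Contract a point of the affine geometry outside the span of these four vectors. We obtain a minor that, in suitable coordinates, consists of $\mathrm{PG}(3,q)$ and the points $(1,\omega,0,0)$ and $(0,0,1,\omega)$.

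For a rational $2\times2$ matrix $T$, the line $\{(y,Ty)\}$ is coplanar with these two points exactly when $(1,\omega)$ is an eigenvector of $T$. Over $F'$, by (T1), the points become $(1,\xi,0,0)$ and $(0,0,1,\xi')$. Taking $T=I$ gives $\xi=\xi'$. Taking the companion matrix of the minimal polynomial of $\omega$ shows that $\xi$ is a root of that polynomial. So $F'$ contains $\mathrm{GF}(q^2)$, a contradiction.

**Step 2: $M$ has a representation over $F$ in which either (i) all rows but one are rational, or (ii) all irrational columns lie in a rational three-dimensional space $P$.**

Take the port given by Lemma 13. Pass to at least $w/q$ of its elements on which the norm $d_e^{q+1}$ is constant, and divide the gauge by one of its values there. Every $d_e$ is now a $(q-1)$-th power in $F$, so after scaling columns the gauge is 1. Apply Lemma 14 to this port $W$, which has defect $j\le1$.

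The semilinear involution $\iota(a,b)=(\sigma b,\sigma a)$ preserves every $L_e$. Its fixed vectors are the vectors $(a,\sigma a)$, and every $\iota$-invariant subspace is spanned by fixed vectors. Put
$$\Lambda=\{a\in F^r:(a,\sigma a)\in K\}.$$
This is an $\mathbb F_q$-space. Let $Y\supseteq W$ be the set of $e\notin Z$ such that $\Lambda$ contains a nonzero multiple of $a_e$.

We have $\dim(K\cap\iota K)\ge r(Y)$. For $e\notin Y\cup Z$, the nonzero space $K\cap L_e$ is not $\iota$-invariant, so $L_e\subseteq K+\iota K$. As $E-Z$ is spanning, $K+\iota K$ projects onto $X_2$. Hence $\dim(K+\iota K)\ge r+r(E-Y-Z)$. Adding the two bounds gives
$$\lambda(Y)\le2(j-h)+r(Z)\le3.$$
Since $r(Y)>3$, the set $Y$ is spanning. Thus $\dim_{\mathbb F_q}\Lambda$ is $r$ or $r+1$.

If it is $r+1$, then $K$ is $\iota$-invariant and $h=0$, so $Y=E$. Also $\Lambda\cap\omega\Lambda\ne0$, so $\Lambda$ contains a one-dimensional $F$-subspace. In suitable coordinates $\Lambda=F\oplus\mathbb F_q^{r-1}$, which gives (i).

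If it is $r$, choose coordinates with $\Lambda=\mathbb F_q^r$. Then $K$ contains the kernel of $\delta(a,b)=a-b$. Each $\delta(L_e)=\langle a_e,\sigma a_e\rangle$ is rational, and it is two-dimensional exactly when $a_e$ is not parallel to a rational vector.

* If $h=0$, all the two-dimensional spaces $\delta(L_e)$ contain $\delta(K)$, which is one-dimensional if any such space exists. Their intersection is rational, so they share a nonzero rational vector. Taking it as the first unit vector gives (i).
* If $h=1$, then $K=\ker\delta$. So every column outside $Z$ is rational after scaling, and the rational space $\delta(L(Z))$ has dimension at most 3. This gives (ii).

**Step 3: (c) holds.** In case (i), write each entry as $u+v\omega$ with $u,v\in\mathbb F_q$, and replace $\omega$ by $\alpha$. Every maximal minor has degree at most one, and the matroid is unchanged.

In case (ii), let $Z_0$ be the set of columns not parallel to a rational vector. Each $e\in Z_0$ lies on a unique rational line $\ell_e$ of the plane $P$. We may assume that these lines are not all equal, since otherwise (i) holds.

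A *pencil* is a vector $x(\alpha)=u+\alpha v$, where $u,v\in P$ are rational and independent. Two pencils *meet* if they are parallel at some $\alpha\in\mathbb F_q\cup\{\infty\}$. In that case, subtracting a constant multiple of one from the other leaves a rational vector times a polynomial of degree at most one.

It suffices to find pairwise meeting pencils $x_e$ $(e\in Z_0)$ with $x_e(\omega)$ parallel to $a_e$. Indeed, use these as columns. In any maximal minor, subtracting multiples of one pencil column from the others shows that the minor is zero or splits. A nonzero split polynomial does not vanish at $\omega$, so the matroid is still $M$.

Every line of $\mathrm{PG}(2,q^2)$ contains a rational point. So if $r(Z_0)=2$, we may take the columns of $Z_0$ to be $(1,\omega,u_e+v_e\omega)$ with $u_e,v_e\in\mathbb F_q$. The pencils $(1,\alpha,u_e+v_e\alpha)$ meet pairwise.

Suppose that $r(Z_0)=3$. By Lemma 5(b) and (T7), $M$ has a minor consisting of $Z_0$ and all rational points of $P$. Represent this minor over $F'$ with the same rational points, using (T1).

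If $\ell_e\ne\ell_{e'}$, then the line through $e$ and $e'$ contains a rational point $f$ that lies on neither $\ell_e$ nor $\ell_{e'}$. Projection from $f$ is a rational isomorphism $\ell_e\to\ell_{e'}$ that takes $e$ to $e'$ in both representations. Starting from one element and applying these projections, we obtain pencils $x_e$ and an element $\xi\in F'-\mathbb F_q$ such that $e$ is represented by $x_e(\omega)$ over $F$ and by $x_e(\xi)$ over $F'$.

For $e,e',f$ as above, $\det(x_e,x_{e'},f)$ has degree at most two and vanishes at $\xi$. It is therefore identically zero. So $x_e$ and $x_{e'}$ meet at the value of $\alpha$ for which $x_e$ is the point $\ell_e\cap\ell_{e'}$. Two pencils on the same line both meet a pencil on another line. They do so at the same point and the same value of $\alpha$, so they meet each other. ∎

**Remark.** Theorem 1.1(3) of the arXiv version of [10] asserts that a simple, round, $\mathrm{GF}(q)$-regular matroid with a large $\mathrm{PG}(\cdot,q)$-minor is a restriction of one of two matroids. In the first, all lines with more than $q+1$ points are concurrent. The second becomes $\mathrm{GF}(q)$-representable when one line is deleted.

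For $q\ge3$ this list is incomplete. Take $t\in\mathbb F_q-\{0,1\}$ and $r\ge6$. Add to a plane of $\mathrm{PG}(r-1,q)$ the points
$$(0,\alpha,t(\alpha-1)),\qquad(\alpha,0,1),\qquad(1-\alpha,1,0).$$
These pencils meet pairwise, at $\alpha=0,1,\infty$. So the resulting round matroid is $\mathrm{GF}(q)$-regular. It has three non-concurrent lines with $q+2$ points, which rules out the first structure.

The determinant of the three new points is $(1-t)\alpha(1-\alpha)\ne0$, so one of them survives the deletion of any line. Contracting a point outside the span of that line and the plane then produces a $U_{2,q+2}$-minor. This rules out the second structure.

The example also contradicts [10, Lemma 5.1]. We have not used that lemma, and (T3) and (T7) do not depend on it.
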